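\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amssymb,enumitem}
\setlist[enumerate]{label=\upshape(\alph*),leftmargin=*}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Pt}{\mathcal{P}_{\tau}}
\newcommand{\Pg}{\mathcal{P}_{\gamma}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\imp}[2]{\textup{(#1)}$\Rightarrow$\textup{(#2)}}
\newcommand{\eqv}[2]{\textup{(#1)}$\Leftrightarrow$\textup{(#2)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Bi-continuity, equitightness and equicontinuity via a seminorm estimate}
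\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kruse and Seifert which compare bi-continuous
families of operators on a Saks space with families that are equicontinuous for the mixed
topology. The proof is built on one elementary criterion for the continuity of a seminorm.
It removes several hypotheses, among them the equality of the mixed and the submixed
topology. We also show by an example that two of the original implications need a more
careful boundedness assumption, and prove them in the corrected form.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short and self-contained proof of the main result of Kruse and Seifert
\cite{KS26}, in its unweighted and its weighted form \cite[Theorems 5.3, 5.4]{KS26}. The
result concerns a normed space with a second, coarser topology $\tau$ and the associated
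mixed topology $\gamma$. Its central part says that, if $\gamma$ is C-sequential, then the
locally $\tau$-bi-continuous families of operators are the $\gamma$-strongly continuous,
locally $\gamma$-equicontinuous ones. The other parts deal with equitightness and with strong
Mackey spaces.

The mixed topology goes back to Wiweger \cite{Wiw61}, see also \cite{Coo78}, and
bi-continuous semigroups to K\"uhnemund \cite{Kue03}. Farkas described these semigroups by
sequential $\gamma$-equicontinuity \cite[Proposition 1.6]{Far11}. The step to
$\gamma$-equicontinuity was taken by Kraaij \cite[Theorem 7.4]{Kra16} and by Kruse and
Schwenninger \cite[Proposition 3.16, Theorem 3.17]{KS22}, who also made the connection with
equitightness. Automatic local equicontinuity for Mackey topologies was studied by Kunze
\cite{Kun09}. For general families, the only earlier proof we know is the one in \cite{KS26}.
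It combines a dozen preparatory statements with results quoted from, among others,
\cite{Sni73,Coo78,Wil81,Kun09,KS22}.

Our starting point is that a seminorm is $\gamma$-continuous precisely if it is dominated by
a $\tau$-continuous seminorm up to an arbitrarily small multiple of the norm. This shortens
the argument in two ways. First, it shows that \emph{$\gamma$-equicontinuous means bounded
and equitight} on every Saks space. Thus, the comparisons with bi-continuity and with
equitightness merge, and the submixed topology is no longer needed. Second, it reduces the
passage from local to weighted equicontinuity to one inequality. In \cite{KS26} this passage
is made three times: with sequences (Proposition 4.15 there), with a one-point
compactification on strong Mackey spaces (Proposition 3.10 and Theorem 3.16), and, for
semigroups and cosine families, with summable weights and countably quasi-convex systems of
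seminorms (Proposition 3.18, Lemma 3.21 and Theorem 3.23). Beyond the definition of the
locally convex topology $\gamma$, our proof of the two theorems uses only the theorems of
Hahn--Banach and Tychonoff and the uniform boundedness principle.

Two implications of \cite{KS26} are false if read literally. In the global version of
Theorem 5.3\,(i) there, the family has to be bounded and not just locally bounded. In Theorem
5.4\,(ii), boundedness and equitightness have to hold for a common weight, which can be
arranged for all the concrete classes of weights in \cite{KS26}. Both conditions are
necessary for the respective conclusion, and we prove that they suffice. All other
implications are obtained as stated or under weaker hypotheses.

Section \ref{sec:seminorms} contains the criterion for seminorms, and Section
\ref{sec:families} applies it to families of operators. The two theorems and the
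counterexample follow in Section \ref{sec:relations}. In Section \ref{sec:consequences} we
specialise to semigroups and cosine families.

\section{Seminorms and the mixed topology}\label{sec:seminorms}

For a locally convex topology $\tau$ on a real or complex vector space $X$, let $\Pt$ be the
set of \emph{all} $\tau$-continuous seminorms and $\calL(X,\tau)$ the space of
$\tau$-continuous linear maps on $X$. For the norm topology of a normed space we write
$\calL(X)$.

\begin{definition}[{\cite[I.3.2 Definition]{Coo78}, \cite[Definition 4.2]{KS26}}]
A \emph{Saks space} $(X,\norm{\cdot},\tau)$ is a normed space with a coarser Hausdorff
locally convex topology $\tau$ such that
\[
\norm{x}=\sup\{q(x)\mid q\in\Pt,\ q\leq\norm{\cdot}\}\quad(x\in X).
\]
Among the linear topologies between $\tau$ and the norm topology which agree with $\tau$ on
norm-bounded sets, the finest one is called the \emph{mixed topology} $\gamma$.
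\end{definition}

The topology $\gamma$ is locally convex \cite[Sections 2.1, 2.2]{Wiw61}. We fix a Saks space
for the rest of the paper. The next lemma is a seminorm version of the classical principle
that $\gamma$-continuity can be tested on bounded sets, see \cite[Section I.1]{Coo78}. A
similar estimate for linear functionals, due to De Pauw, is mentioned in
\cite[after Definition 5.1]{KS26}.

\begin{lemma}\label{lem:criterion}
For a seminorm $p$ on $X$, a priori with values in $[0,\infty]$, the following are
equivalent.
\begin{enumerate}
\item $p\in\Pg$.
\item For every $\varepsilon>0$ there is $q\in\Pt$ with $p\leq q+\varepsilon\norm{\cdot}$.
\item For every $\varepsilon>0$ there is $q\in\Pg$ with $p\leq q+\varepsilon\norm{\cdot}$.
\end{enumerate}
\end{lemma}

\begin{proof}
``\imp{a}{b}'' The restriction of $p$ to the unit ball is $\tau$-continuous at $0$. So there
is $q\in\Pt$ such that $p(z)\leq\varepsilon$ whenever $\norm{z}\leq1$ and
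$q(z)\leq\varepsilon$. For $x\neq0$ take $z=\varepsilon x/(q(x)+\varepsilon\norm{x})$.

``\imp{b}{a}'' The seminorm $p$ is finite and norm-continuous, so the topology $\tau'$
generated by $\Pt\cup\{p\}$ lies between $\tau$ and the norm topology. If a norm-bounded net
$(x_i)$ is $\tau$-convergent to $x$, then
$\limsup_i p(x_i-x)\leq\varepsilon\sup_i\norm{x_i-x}$ for every $\varepsilon>0$. Hence,
$\tau'$ agrees with $\tau$ on norm-bounded sets, and $\tau'\subseteq\gamma$.

``\eqv{b}{c}'' One direction is the inclusion $\Pt\subseteq\Pg$. For the other, apply
\imp{a}{b} to $q$.
\end{proof}

The following standard facts \cite[I.1.10, I.1.11 Propositions]{Coo78} are a first
consequence.

\begin{lemma}\label{lem:bounded}
Every $\gamma$-bounded set is norm-bounded. The $\gamma$-null sequences are the norm-bounded
$\tau$-null sequences.
\end{lemma}

\begin{proof}
Suppose that a set contains points $x_n$ with $\norm{x_n}>n^2$ for $n\in\N$. Choose
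$q_n\in\Pt$ with $q_n\leq\norm{\cdot}$ and $q_n(x_n)>n^2$. Then $p:=\sup_n q_n/n$ satisfies
$p\leq\max_{n\leq N}q_n+\norm{\cdot}/N$ for all $N$, so $p\in\Pg$ by Lemma
\ref{lem:criterion}. As $p(x_n)>n$, the set is not $\gamma$-bounded. The second claim follows
from the first and the definition of $\gamma$.
\end{proof}

We put $X':=(X,\gamma)'$ and recall the hypotheses on $(X,\gamma)$ that will occur. The space
is \emph{C-sequential} if its convex sequentially open subsets are open, and \emph{Mazur} if
its sequentially continuous linear functionals are continuous. It is \emph{Mackey} if all
absolutely convex $\sigma(X',X)$-compact subsets of $X'$ are equicontinuous, and \emph{strong
Mackey} if all $\sigma(X',X)$-compact subsets are. For a finite seminorm $p$, let $K_p$ be
the absolutely convex set of linear functionals $y$ on $X$ with $|y|\leq p$. By the theorems
of Tychonoff and Hahn--Banach,
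\begin{equation}\label{eq:HB}
K_p\text{ is compact for pointwise convergence}\quad\text{and}\quad p=\sup_{y\in K_p}|y|.
\end{equation}

\section{Equicontinuous, equitight and bi-equicontinuous families}\label{sec:families}

Let $S=(S(t))_{t\in I}$ be a family of linear maps on $X$. For $M\subseteq I$, a
\emph{weight} $k\colon I\to[0,\infty)$ and a seminorm $p$ we write
\[
S_M:=(S(t))_{t\in M},\qquad kS:=(k(t)S(t))_{t\in I},\qquad
p_S(x):=\sup_{t\in I}p(S(t)x)\in[0,\infty].
\]

\begin{definition}[{cf.~\cite[Definitions 2.1, 3.12, 4.1, 5.1]{KS26}}]
The family $S$ is called
\begin{enumerate}
\item \emph{bounded} if it lies in $\calL(X)$ and $\sup_{t\in I}\norm{S(t)}<\infty$,
\item \emph{$\gamma$-equicontinuous} if $p_S\in\Pg$ for all $p\in\Pg$,
\item \emph{equitight} if for all $p\in\Pt$ and $\varepsilon>0$ there is $q\in\Pt$ with
$p_S\leq q+\varepsilon\norm{\cdot}$,
\item \emph{bi-equicontinuous} if $p_S(x_n)\to0$ for all $p\in\Pt$ and all norm-bounded
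$\tau$-null sequences $(x_n)$.
\end{enumerate}
If $I$ is a Hausdorff space, then $S$ has one of these properties \emph{locally} if $S_M$ has
it for all compact $M\subseteq I$. If $\calF$ is a set of weights, then the prefix
``$\calF$-'' means that $kS$ has the property for some $k\in\calF$.
\end{definition}

Each of the four properties is \emph{monotone} in the weight: if $k\leq Ck'$ on $M\subseteq I$
for a constant $C$, then it passes from $(k'S)_M$ to $(kS)_M$. Further, Lemma
\ref{lem:criterion} tells us that
\begin{equation}\label{eq:tight}
S\text{ is equitight}\quad\Longleftrightarrow\quad p_S\in\Pg\text{ for all }p\in\Pt.
\end{equation}

\begin{proposition}\label{prop:core}
Let $S$ be any family of linear maps on $X$.
\begin{enumerate}
\item $S$ is $\gamma$-equicontinuous if and only if it is bounded and equitight.
\item If $S$ is equitight, then it is bi-equicontinuous. The converse holds if $(X,\gamma)$
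is C-sequential or Mackey--Mazur.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $S$ be $\gamma$-equicontinuous. It is equitight by \eqref{eq:tight}. For $p\in\Pg$
the seminorm $p_S$ is norm-continuous. So $\{S(t)x\mid t\in I,\ \norm{x}\leq1\}$ is
$\gamma$-bounded, and $S$ is bounded by Lemma \ref{lem:bounded}.

Conversely, let $S$ be equitight and bounded by $L$. Given $p\in\Pg$ and $\varepsilon>0$,
choose $q\in\Pt$ with $p\leq q+\varepsilon\norm{\cdot}$ by Lemma \ref{lem:criterion}. Then
\[
p_S\leq q_S+\varepsilon L\norm{\cdot},
\]
and $q_S\in\Pg$ by \eqref{eq:tight}. Hence, $p_S\in\Pg$ by Lemma \ref{lem:criterion}.

(b) By Lemma \ref{lem:bounded}, bi-equicontinuity means that, for each $p\in\Pt$, the seminorm
$r:=p_S$ tends to $0$ along $\gamma$-null sequences. In view of \eqref{eq:tight}, this gives
the first claim, and for the converse we have to show that such an $r$ belongs to $\Pg$. It
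is finite since $r(x/n)\to0$ for all $x$. In the C-sequential case the set $\{r<1\}$ is open,
being convex and sequentially open. In the other case $K_r\subseteq X'$ by the Mazur
property, so $K_r$ is equicontinuous and $r\in\Pg$ by the Mackey property and \eqref{eq:HB}.
\end{proof}

The ``if'' part of (a) is contained in \cite[Proposition 3.16]{KS22}, and so is the
equitightness of $\gamma$-equicontinuous families when $\gamma$ equals the submixed topology.
The facts on sequential continuity behind (b) are due to Snipes \cite[Theorem 1]{Sni73} and
Wilansky \cite[Corollary 7.6]{Wil81}, and the former is applied to $p_S$ in
\cite[Theorem 2.3]{KS26} as well. Wilansky shows that Mackey--Mazur spaces are in fact
C-sequential, which we do not need.

From now on $I$ is a Hausdorff space. In the next proof we split $I$ into a compact part and
a tail, as is done for sequences in \cite[Proposition 4\,(b)]{Kue03} and
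\cite[Proposition 4.15]{KS26}. Done for seminorms, this works on every Saks space.

\begin{proposition}\label{prop:weights}
Let $S$ be locally $\gamma$-equicontinuous and $k_1$ a weight such that $k_1S$ is bounded.
Let $k$ be a weight which is bounded on compact sets and such that, for every
$\varepsilon>0$, we have $k\leq\varepsilon k_1$ outside some compact set $M_\varepsilon$.
Then $kS$ is $\gamma$-equicontinuous.
\end{proposition}

\begin{proof}
Let $k_1S$ be bounded by $L$ and let $p\in\Pg$, say $p\leq C\norm{\cdot}$. Then
\[
p_{kS}\leq\Bigl(\sup_{M_\varepsilon}k\Bigr)\,p_{S_{M_\varepsilon}}
+\varepsilon CL\norm{\cdot}\quad(\varepsilon>0),
\]
so $p_{kS}\in\Pg$ by Lemma \ref{lem:criterion}.
\end{proof}

We call $S$ \emph{$\gamma$-strongly} (or \emph{$\tau$-strongly}) \emph{continuous} if all
orbits $t\mapsto S(t)x$ are continuous for $\gamma$ (or $\tau$). Our last ingredient is
Kunze's compactness argument \cite[Lemma 3.8]{Kun09}, see also \cite[Lemma 3.2]{Kra16} and
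\cite[Proposition 3.8]{KS26}. We give it in full.

\begin{proposition}\label{prop:mackey}
If $(X,\gamma)$ is strong Mackey, then every $\gamma$-strongly continuous family $S$ in
$\calL(X,\gamma)$ is locally $\gamma$-equicontinuous.
\end{proposition}

\begin{proof}
Let $M\subseteq I$ be compact and $p\in\Pg$. The map $(t,y)\mapsto y\circ S(t)$ from
$M\times K_p$ to $(X',\sigma(X',X))$ is continuous because
\[
|y(S(t)x)-y_0(S(t_0)x)|\leq p\bigl(S(t)x-S(t_0)x\bigr)+|(y-y_0)(S(t_0)x)|\quad(x\in X).
\]
By \eqref{eq:HB}, its range $Q$ is compact, hence equicontinuous, and
$p_{S_M}=\sup_{z\in Q}|z|\in\Pg$.
\end{proof}

\section{Relations between bi-continuity and equicontinuity}\label{sec:relations}

\begin{definition}\label{def:bicont}
The family $S$ is \emph{locally $\tau$-bi-continuous} if it is $\tau$-strongly continuous,
locally bounded and locally bi-equicontinuous. It is \emph{$\tau$-bi-continuous} if it is
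$\tau$-strongly continuous, bounded and bi-equicontinuous.
\end{definition}

The local notion is that of \cite[Definition 4.9]{KS26}; for the global one see Remark
\ref{rem:example}. We call $I$ a \emph{$k_{\mathrm{lcs}}$-space} if a map from $I$ to a
Hausdorff locally convex space is continuous as soon as its restrictions to compact sets are.
Locally compact spaces and metrisable spaces have this property. The first theorem has a
local and a global version, according to whether the words in parentheses are read or omitted.

\begin{theorem}[{cf.~\cite[Theorem 5.3]{KS26}}]\label{thm:main}
Let $(X,\norm{\cdot},\tau)$ be a Saks space and $S$ a family of linear maps on $X$, indexed
by a Hausdorff space $I$. We compare four conditions.
\begin{enumerate}
\item $S$ is (locally) $\tau$-bi-continuous.
\item $S$ is $\gamma$-strongly continuous and (locally) $\gamma$-equicontinuous.
\item $S$ is $\gamma$-strongly continuous and (locally) equitight.
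\item $S$ is $\gamma$-strongly continuous and lies in $\calL(X,\gamma)$.
\end{enumerate}
Condition \textup{(b)} always implies the other three, and the following converses hold.
\begin{enumerate}[label=\upshape(\roman*),widest=iii]
\item \imp{a}{b} if $(X,\gamma)$ is C-sequential or Mackey--Mazur and $I$ is a
$k_{\mathrm{lcs}}$-space.
\item \imp{c}{b} if $S$ is (locally) bounded. For the local version it suffices that
$(X,\norm{\cdot})$ is a Banach space and $S$ lies in $\calL(X)$.
\item \imp{d}{b} in the local version if $(X,\gamma)$ is strong Mackey.
\item The local versions of \textup{(a)}, \textup{(b)} and \textup{(d)} are equivalent if
$(X,\gamma)$ is strong Mackey and Mazur and $I$ is a $k_{\mathrm{lcs}}$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:core} to $S$ in the global version, and to $S_M$ for compact
$M\subseteq I$ in the local one. Since $\tau\subseteq\gamma$ and points are compact, it shows
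that (b) implies (a), (c) and (d).

(i) Proposition \ref{prop:core} gives (local) $\gamma$-equicontinuity. On a compact subset of
$I$ each orbit is norm-bounded and $\tau$-continuous, hence $\gamma$-continuous. As $I$ is a
$k_{\mathrm{lcs}}$-space, $S$ is $\gamma$-strongly continuous.

(ii) The first claim is Proposition \ref{prop:core}\,(a). For the second, each orbit maps
compact sets to $\gamma$-compact sets, which are norm-bounded by Lemma \ref{lem:bounded}. So
$S$ is locally bounded by the uniform boundedness principle.

Part (iii) is Proposition \ref{prop:mackey}, and (iv) combines (i) and (iii).
\end{proof}

For a set $\calF$ of weights we use the following properties.
\begin{itemize}[leftmargin=3em]
\item[(P)] $\inf_M k>0$ for all $k\in\calF$ and all non-empty compact $M\subseteq I$.
\item[(V)] All weights in $\calF$ are bounded on compact sets, and for each $k_1\in\calF$
there is $k\in\calF$ such that, for every $\varepsilon>0$, we have $k\leq\varepsilon k_1$
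outside a compact set.
\item[(D)] For all $k_1,k_2\in\calF$ there are $k\in\calF$ and $C>0$ with
$k\leq C\min\{k_1,k_2\}$.
\end{itemize}
In the language of \cite{KS26}, (P) says that the weights are locally bounded away from zero,
and (V) that they are locally bounded and $\calF$ has rV$_\infty$.

\begin{theorem}[{cf.~\cite[Theorem 5.4]{KS26}}]\label{thm:weighted}
In the setting of Theorem \ref{thm:main}, let $\calF$ be a set of weights. We compare four
conditions.
\begin{enumerate}
\item $S$ is locally $\tau$-bi-continuous and $\calF$-bounded.
\item $S$ is $\gamma$-strongly continuous and $\calF$-$\gamma$-equicontinuous.
\item $S$ is $\gamma$-strongly continuous and $\calF$-equitight.
\item $S$ is $\gamma$-strongly continuous, $\calF$-bounded and lies in $\calL(X,\gamma)$.
\end{enumerate}
Condition \textup{(b)} always implies \textup{(c)}, and under \textup{(P)} it implies
\textup{(a)} and \textup{(d)}. The following converses hold.
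\begin{enumerate}[label=\upshape(\roman*),widest=iii]
\item \imp{a}{b} if $(X,\gamma)$ is C-sequential or Mackey--Mazur, $I$ is a
$k_{\mathrm{lcs}}$-space and \textup{(V)} holds.
\item Given \textup{(c)}, condition \textup{(b)} holds if and only if some $k\in\calF$ makes
$kS$ both bounded and equitight. In particular, \imp{c}{b} if $S$ is $\calF$-bounded and
\textup{(D)} holds.
\item \imp{d}{b} if $(X,\gamma)$ is strong Mackey and \textup{(V)} holds.
\item \textup{(a)}, \textup{(b)} and \textup{(d)} are equivalent if $(X,\gamma)$ is strong
Mackey and Mazur, $I$ is a $k_{\mathrm{lcs}}$-space, and \textup{(P)} and \textup{(V)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, then $S$ is $\calF$-bounded and $\calF$-equitight by Proposition
\ref{prop:core}\,(a). Under (P) it is also locally $\gamma$-equicontinuous by monotonicity,
so Theorem \ref{thm:main} gives (a) and (d).

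In (i) and (iii), the family is $\calF$-bounded by assumption and satisfies the local version
of Theorem \ref{thm:main}\,(b) by the corresponding part of that theorem. Now (V) and
Proposition \ref{prop:weights} yield (b), and (iv) follows. Part (ii) is Proposition
\ref{prop:core}\,(a), since (D) provides a common weight by monotonicity.
\end{proof}

\begin{remark}
In \cite[Theorems 5.3, 5.4]{KS26} the implication \imp{b}{c} is stated under the hypothesis
that $\gamma$ equals the submixed topology, which we see to be superfluous. Parts (iii) and
(iv) of \cite[Theorem 5.4]{KS26} ask for a locally compact $I$ and strictly positive
continuous weights with rV$_\infty$. These assumptions imply ours.
\end{remark}

\begin{remark}\label{rem:example}
One example accounts for both corrections announced in the introduction. Let $X=\ell^\infty$
with the supremum norm and unit vectors $e_n$, and let $\tau$ be generated by
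$q_m(x):=\max_{j\leq m}|x_j|$, $m\in\N$. This is a Saks space. It is C-sequential for
$\gamma$, as is the case whenever $\tau$ is metrisable \cite[Proposition 5.7]{KMS21}. On the
discrete space $I=\N$, where strong continuity is automatic, define
\[
S(n)x:=\begin{cases}x_1e_n,&n\text{ odd},\\ x_ne_1,&n\text{ even},\end{cases}
\qquad
k(n):=\begin{cases}n,&n\text{ odd},\\ 1/n,&n\text{ even}.\end{cases}
\]
The family $S$ is bounded. It is not $\gamma$-equicontinuous because $(e_{2n})$ is a
$\gamma$-null sequence and $S(2n)e_{2n}=e_1$. The family $kS$ is equitight, since
\[
(q_m)_{kS}\leq mq_1+q_N+\tfrac1N\norm{\cdot}\quad(m,N\in\N).
\]
It is unbounded, so it is not $\gamma$-equicontinuous either.
\begin{enumerate}
\item In \cite[Definition 4.9]{KS26} a $\tau$-bi-continuous family is only required to be
locally bounded, and it is then claimed that on Saks spaces this agrees with Definition
\ref{def:bicont}. However, $kS$ is locally bounded and bi-equicontinuous without being
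bounded. With the weaker definition, it violates the global version of \imp{a}{b} in
\cite[Theorem 5.3\,(i)]{KS26}.
\item For $\calF=\{1,k\}$ the family $S$ is $\calF$-bounded and $\calF$-equitight but not
$\calF$-$\gamma$-equicontinuous. So \imp{c}{b} in \cite[Theorem 5.4\,(ii)]{KS26} fails for
general $\calF$. It does hold for the classes considered there, which consist of the positive
constants, of $\euler^{\alpha t}$, of $(1+t^\alpha)^{-1}$, or of $\euler^{\alpha(t-s)}$ for
$t\geq s$. In each of them any two weights are comparable up to a constant factor, which
gives (D).
\end{enumerate}
\end{remark}

\section{Consequences for semigroups and cosine families}\label{sec:consequences}

Let $I=[0,\infty)$ and $S(0)=\id$. Then $S$ is a \emph{semigroup} if $S(t+s)=S(t)S(s)$ for
$t,s\geq0$, and a \emph{cosine family} if $S(t+s)+S(t-s)=2S(t)S(s)$ for $t\geq s\geq0$. The
word \emph{exponentially} refers to $\calF=\{t\mapsto\euler^{\alpha t}\mid\alpha\in\R\}$,
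which satisfies (P), (V) and (D). Following \cite{Kun09,KS26}, we call $S$ \emph{integrable}
if it is exponentially bounded, lies in $\calL(X,\sigma(X,X'))$, and for all scalars
$\lambda$ of sufficiently large real part there is $T_\lambda\in\calL(X,\sigma(X,X'))$ with
\[
y(T_\lambda x)=\int_0^\infty\euler^{-\lambda t}y(S(t)x)\,\mathrm{d}t\quad(x\in X,\ y\in X').
\]

\begin{corollary}[{cf.~\cite[Corollary 5.5]{KS26}}]\label{cor:semigroups}
Let $S$ be a semigroup or a cosine family on a Saks space. We compare the following
conditions, where \textup{(c)--(h)} are understood to include $\gamma$-strong continuity.
\begin{enumerate}
\item $S$ is locally $\tau$-bi-continuous.
\item $S$ is locally $\tau$-bi-continuous and exponentially bounded.
\item $S$ is locally $\gamma$-equicontinuous.
\item $S$ is exponentially $\gamma$-equicontinuous.
\item $S$ is locally equitight and lies in $\calL(X)$.
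\item $S$ is exponentially equitight and lies in $\calL(X)$.
\item $S$ lies in $\calL(X,\gamma)$.
\item $S$ is integrable.
\end{enumerate}
We always have \eqv{a}{b} and \eqv{c}{d}, and \textup{(c)} implies all of \textup{(a)--(g)}.
Moreover:
\begin{enumerate}[label=\upshape(\roman*),widest=iii]
\item \imp{a}{c} if $(X,\gamma)$ is C-sequential or Mackey--Mazur.
\item \imp{e}{c} and \imp{f}{c} if $(X,\norm{\cdot})$ is a Banach space.
\item \imp{g}{c} if $(X,\gamma)$ is strong Mackey.
\item \imp{d}{h} if $(X,\gamma)$ is sequentially complete, and \imp{h}{g} if it is Mackey.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S$ be locally bounded and put $m(t):=3\max\{1,\sup_{s\leq t}\norm{S(s)}\}$. As $S(2s)$
equals $S(s)^2$ or $2S(s)^2-\id$, we have $m(2t)\leq m(t)^2$. Choosing an integer $n\geq0$
with $t\leq2^n\leq2t+1$, we get $\norm{S(t)}\leq m(2^n)\leq m(1)^{2t+1}$. So $S$ is
exponentially bounded. This proves \eqv{a}{b} and, by Propositions \ref{prop:core}\,(a) and
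\ref{prop:weights}, also \imp{c}{d} and \imp{c}{f}. Monotonicity gives \imp{d}{c} and
\imp{f}{e}. Apart from (iv), the remaining claims now follow from Theorem \ref{thm:main}.

Under (d) there is $\omega\in\R$ such that each $p\in\Pg$ admits $q\in\Pg$ with
$p(S(t)x)\leq\euler^{\omega t}q(x)$ for all $t$ and $x$. If $(X,\gamma)$ is sequentially
complete and $\operatorname{Re}\lambda>\omega$, then
$T_\lambda x:=\int_0^\infty\euler^{-\lambda t}S(t)x\,\mathrm{d}t$ exists as an improper
Riemann integral in $(X,\gamma)$, and
$p(T_\lambda x)\leq q(x)/(\operatorname{Re}\lambda-\omega)$. Both claims in (iv) follow
because $\calL(X,\gamma)\subseteq\calL(X,\sigma(X,X'))$, with equality on Mackey spaces.
\end{proof}

\begin{remark}
Sequentially complete Mackey--Mazur spaces are strong Mackey \cite[Proposition 3.3]{Kra16},
so Corollary \ref{cor:semigroups} covers all parts of \cite[Corollary 5.5]{KS26}. The
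equivalence of (a)--(d) in the C-sequential case no longer requires a complete norm, and the
equivalence of (c) and (d) requires no assumption on the Saks space at all.
\end{remark}

\begin{thebibliography}{KMS21}

\bibitem[Coo78]{Coo78}
J.~B.~Cooper, \emph{Saks spaces and applications to functional analysis}, North-Holland
Math.\ Stud.\ 28, North-Holland, Amsterdam, 1978.

\bibitem[Far11]{Far11}
B.~Farkas, Adjoint bi-continuous semigroups and semigroups on the space of measures,
\emph{Czechoslovak Math.\ J.} 61 (2011), 309--322.

\bibitem[Kra16]{Kra16}
R.~Kraaij, Strongly continuous and locally equi-continuous semigroups on locally convex
spaces, \emph{Semigroup Forum} 92 (2016), 158--185.

\bibitem[KMS21]{KMS21}
K.~Kruse, J.~Meichsner and C.~Seifert, Subordination for sequentially equicontinuous
equibounded $C_0$-semigroups, \emph{J.\ Evol.\ Equ.} 21 (2021), 2665--2690.

\bibitem[KS22]{KS22}
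K.~Kruse and F.~L.~Schwenninger, On equicontinuity and tightness of bi-continuous semigroups,
\emph{J.\ Math.\ Anal.\ Appl.} 509 (2022), 125985.

\bibitem[KS26]{KS26}
K.~Kruse and C.~Seifert, Strongly continuous and locally equicontinuous families of operators
and their relation to bi-continuity, arXiv:2604.13607 (2026).

\bibitem[K\"uh03]{Kue03}
F.~K\"uhnemund, A Hille--Yosida theorem for bi-continuous semigroups, \emph{Semigroup Forum}
67 (2003), 205--225.

\bibitem[Kun09]{Kun09}
M.~Kunze, Continuity and equicontinuity of semigroups on norming dual pairs, \emph{Semigroup
Forum} 79 (2009), 540--560.

\bibitem[Sni73]{Sni73}
R.~F.~Snipes, C-sequential and S-bornological topological vector spaces, \emph{Math.\ Ann.}
202 (1973), 273--283.

\bibitem[Wil81]{Wil81}
A.~Wilansky, Mazur spaces, \emph{Internat.\ J.\ Math.\ Math.\ Sci.} 4 (1981), 39--53.

\bibitem[Wiw61]{Wiw61}
A.~Wiweger, Linear spaces with mixed topology, \emph{Studia Math.} 20 (1961), 47--68.

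\end{thebibliography}

\end{document}
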